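# The Slepian–Wolf theorem for individual sequences from one random phrase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav characterized the finite-state Slepian–Wolf region of two individual sequences by their joint and conditional Lempel–Ziv complexities. We give a short, self-contained proof. It rests on the observation that these complexities are, up to a common factor, the Shannon entropies of a uniformly chosen phrase.

The printed statement needs a correction. The theorem holds for all sequences when the encoders may depend on the input length, as in Ziv and Lempel's definition of compressibility. With the printed order of quantifiers, the converse holds but the direct part is false. We give a counterexample and determine the exact region for that order too.

## 1. Background and results

### Previous work

Slepian and Wolf [2] found the rate region for separate encoding of memoryless sources, and Cover [3] gave the random-binning proof. Ziv and Lempel [4] characterized the finite-state compressibility of one individual sequence. Ziv treated fixed-rate coding with side information [5] and introduced the conditional Lempel–Ziv (LZ) complexity [6], studied further in [7, 8]. Other Slepian–Wolf theorems for individual sequences appear in [9, 10].

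Our subject is Theorem 1 of Merhav [1]. All references to [1] are to the arXiv version of March 2024, which contains the only proof I know.

- Its converse extends the generalized Kraft inequality of [4] to lossy encoders and passes to empirical block entropies. It then cites inequalities relating those entropies to LZ complexities. The later papers [11, 12] use the same route for related problems.
- Its direct part cites code-length bounds for the ordinary and conditional LZ algorithms. It then analyzes a decoder with three metrics and three error events.

### Complexities

Logarithms are binary and rates are nonnegative. Fix sequences $\mathbf x,\mathbf y$ over finite alphabets $\mathcal X,\mathcal Y$, with $a=|\mathcal X||\mathcal Y|\ge2$.

Incremental parsing cuts a *block* $(x,y)\in(\mathcal X\times\mathcal Y)^k$ into $c$ distinct *phrases* and a *tail*. Each phrase is the shortest continuation that is not already a phrase. The tail is empty or repeats a phrase. If the distinct $y$-parts of the phrases occur $c_1,c_2,\dots$ times, put
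$$A=\sum_j c_j\log c_j,\qquad C=c\log c.$$
Define $B$ like $A$, with $x$ and $y$ exchanged.

Cut $(\mathbf x,\mathbf y)$ into consecutive blocks of length $k$. Write $A[n]$ for the sum of $A$ over the complete blocks in the first $n$ positions, and likewise for other block quantities. Define
$$\rho(\mathbf x|\mathbf y)=\limsup_{k\to\infty}\limsup_{n\to\infty}A[n]/n.$$
Define $\rho(\mathbf y|\mathbf x)$ from $B$ and $\rho(\mathbf x,\mathbf y)$ from $C$ in the same way. Merhav's region is
$$\mathcal R_{\rm LZ}=\{(R_x,R_y): R_x\ge\rho(\mathbf x|\mathbf y),\ R_y\ge\rho(\mathbf y|\mathbf x),\ R_x+R_y\ge\rho(\mathbf x,\mathbf y)\}.$$

### Encoders

We use the model of [1]. A *$(q,\epsilon,\tau)$-system* consists of an $x$-encoder and a $y$-encoder, each with at most $q$ states. At time $t$, each reads the pair $(x_t,y_t)$, emits a possibly empty binary word, and changes state. The output and transition tables are constant on each consecutive *segment* of $\tau$ time steps.

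On every time interval of length $\ell\ge q$, for all inputs and starting states, we require:

1. The two output strings, with both encoders' initial and final states, determine the input pair to within Hamming distance $\epsilon\ell$.
2. The $y$-input, with the $x$-encoder's output string and initial and final states, determines the $x$-input to within distance $\epsilon\ell$.
3. The same holds with $x$ and $y$ exchanged.

Thus $q$ also bounds the threshold in the words "all sufficiently large $\ell$" of [1]. Appendix A of [1] likewise uses one threshold for all segments.

Let $L_x(n),L_y(n)$ be the numbers of bits emitted on the first $n$ pairs of $(\mathbf x,\mathbf y)$. The rate requirement is
$$L_x(n)\le n(R_x+\epsilon),\qquad L_y(n)\le n(R_y+\epsilon).\tag{1}$$

There are two ways to define an achievable region. In both, we ask that for every $\epsilon>0$ there be a $q$ such that, for arbitrarily large $\tau$:

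- for $\mathcal R_{\rm each}$: **for every large $n$, some** $(q,\epsilon,\tau)$-system satisfies (1);
- for $\mathcal R_{\rm one}$: **some** $(q,\epsilon,\tau)$-system satisfies (1) **for every large $n$**.

Clearly $\mathcal R_{\rm one}\subseteq\mathcal R_{\rm each}$. As in [1, Appendix A], $\tau$ grows with $q$ fixed, since otherwise the tables could store the sequences. The slack in (1), also present in [1, Appendix B], only closes the regions. The final remark removes it for positive rates.

The region $\mathcal R_{\rm each}$ follows the order of Ziv and Lempel [4, (2)–(4)], whose definitions [1] sets out to extend. Merhav also uses this order in [11]. The formulas printed in [1, §2.3], however, give $\mathcal R_{\rm one}$, up to closure.

### Results

**Theorem 1 (Merhav's theorem).** For all $\mathbf x,\mathbf y$:

**(a)** $\mathcal R_{\rm each}=\mathcal R_{\rm LZ}$.

**(b)** The encoders need not see each other's input. Let $(R_x,R_y)\in\mathcal R_{\rm LZ}$ and $\epsilon>0$. For all large $k$, and then all large $n$, a randomized code with block length $k$ and separate encoders satisfies (1) and decodes each block with error probability at most $2^{-\epsilon k/8}$. The code depends on the sequences only through one mode bit and one message length per block.

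Part (a) contains the printed converse. Part (b) is achievability in the sense of [1, Appendix B], which also uses random codes with rates prescribed block by block.

The printed direct part cannot be proved, because it is false. The following theorem replaces it. Put $I=C-A-B$ and
$$F(m,n)=A[m]+B[n]+I[\min(m,n)]\qquad(m,n\ge0).$$

**Theorem 2 (the printed order of quantifiers).**

**(a)** A pair $(R_x,R_y)$ lies in $\mathcal R_{\rm one}$ if and only if
$$\limsup_{k\to\infty}\ \limsup_{m+n\to\infty}\frac{F(m,n)-mR_x-nR_y}{m+n}\le0.\tag{2}$$

**(b)** If $A[n]/n$ and $B[n]/n$ converge for every $k$, then $\mathcal R_{\rm one}=\mathcal R_{\rm LZ}$.

**(c)** For some binary sequences, $(0.6,0.6)$ is an interior point of $\mathcal R_{\rm LZ}$ but does not lie in $\mathcal R_{\rm one}$.

Merhav's three inequalities are the cases $n=0$, $m=0$ and $m=n$ of (2).

**What is new.** The contributions are the proof of Theorem 1 (Sections 2–4) and Theorem 2 (Section 5). The proof of Theorem 1 has one entropy estimate, one counting lemma, time sharing, and one error event. It needs no generalized Kraft inequality, no empirical block entropies, and no earlier theorem about LZ complexity.

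Several ideas are borrowed. Bounding an encoder phrase by phrase goes back to [4]. A random phrase's length and context appear in the Wyner–Ziv proof of LZ optimality presented in [13, §13.5]. Grouping words by their phrase set is Seroussi's idea of universal types [14], and Lemma 2 is a two-encoder relative of Ziv's conditional code [6].

## 2. A random phrase

Fix a block, and let $(X,Y)$ be one of its $c$ phrases, chosen uniformly. Given the $j$th value of $Y$, the word $X$ is uniform on $c_j$ values. Hence, exactly,
$$A=cH(X|Y),\qquad B=cH(Y|X),\qquad C=cH(X,Y).\tag{3}$$
In particular, $I=c\,I(X;Y)\ge0$ and $B+I=cH(Y)$. Each of $A,B,C,I$ is at most $k\log k$.

We need three elementary facts.

**Few phrases.** Fewer than $a^m$ phrases are shorter than $m$, so $c\le a^m+k/m$ for every $m\ge1$. Thus $c=o(k)$, uniformly over blocks.

**Small balls.** For $\epsilon\le1/2$, an $\ell$-element set has at most $2^{h(\epsilon)\ell}$ subsets of size at most $\epsilon\ell$, where $h$ is binary entropy. So a Hamming ball of radius $\epsilon\ell$ contains at most $2^{\delta\ell}$ words, where $\delta=h(\epsilon)+\epsilon\log a$.

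**Entropy of a length.** Let $N$ be a nonnegative random integer and $U$ a random binary string. With $\kappa=-\log(1-2^{-\epsilon})$,
$$H(N)\le\epsilon\,\mathbb EN+\kappa,\qquad H(U)\le(1+\epsilon)\,\mathbb E|U|+\kappa.\tag{4}$$
The first bound is Gibbs' inequality against the distribution $j\mapsto2^{-\kappa-\epsilon j}$. The second follows from $H(U)\le H(|U|)+\mathbb E|U|$.

## 3. The converse

**Lemma 1.** Let $\epsilon\le1/2$. Suppose a block lies within one segment of a $(q,\epsilon,\tau)$-system, and the encoders emit $b_x$ and $b_y$ bits on it. Then
$$A\le(1+\epsilon)b_x+\Delta,\qquad B\le(1+\epsilon)b_y+\Delta,\qquad C\le(1+\epsilon)(b_x+b_y)+\Delta,$$
where $\Delta=(\delta+\epsilon)k+Kc$ and $K=3\kappa+4\log q+q\log a$.

*Proof.* Let $\Lambda$ be the length of the random phrase, $U,V$ the strings emitted during it, and $S$ the four states at its ends. Then
$$c\,\mathbb E\Lambda\le k,\qquad c\,\mathbb E|U|\le b_x,\qquad c\,\mathbb E|V|\le b_y.$$

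All phrases are processed by the same tables. So, given $(\Lambda,S,U,V)$, requirement 1 confines $(X,Y)$ to a ball of radius $\epsilon\Lambda$, unless $\Lambda<q$. In either case at most $a^q2^{\delta\Lambda}$ values remain. By (4),
$$\begin{aligned}
H(X,Y)&\le H(\Lambda)+H(S)+H(U)+H(V)+q\log a+\delta\,\mathbb E\Lambda\\
&\le(1+\epsilon)\,\mathbb E(|U|+|V|)+(\delta+\epsilon)\,\mathbb E\Lambda+K.
\end{aligned}$$

By requirement 2, at most $a^q2^{\delta\Lambda}$ values of $X$ remain given $(Y,S,U)$. So $H(X|Y)$ obeys the same bound without the $V$ term. Symmetrically, $H(Y|X)$ obeys it without the $U$ term. Multiply by $c$ and use (3). ∎

Let $(R_x,R_y)\in\mathcal R_{\rm each}$, and fix $\epsilon\le1/2$ and its $q$. For each $k$, take $\tau\ge k^2$ as the definition permits. At most $n/\tau$ of the blocks up to time $n$ cross a segment boundary, and they contribute at most $n(\log k)/k$ to $A[n]$. Summing Lemma 1 over the other blocks gives
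$$\limsup_{n\to\infty}A[n]/n\le(1+\epsilon)(R_x+\epsilon)+\delta+\epsilon+o(1)\qquad(k\to\infty).$$
Let $k\to\infty$ and then $\epsilon\to0$ to get $\rho(\mathbf x|\mathbf y)\le R_x$. The same summation for $B$ and $C$ gives the other two inequalities. Thus $\mathcal R_{\rm each}\subseteq\mathcal R_{\rm LZ}$.

## 4. The direct part

### A code for one block

**Lemma 2.** There are a number $d=o(k)$ and maps $u,v$ from blocks to binary words, each with prefix-free range, such that:

- $v(x,y)$ determines $y$, and $|v(x,y)|\le B+I+d$;
- $u(x,y)$ and $y$ together determine $x$, and $|u(x,y)|\le A+d$.

*Proof.* The *header* of a block consists of its unordered set of phrases, its cut positions and its tail. The phrases and the empty word form a prefix-closed set. This is a tree with $c+1$ nodes, specified by $a$ bits per node. The cuts occupy $c=o(k)$ of the $k$ positions, and the tail has at most $c+1$ possible values. So there are $2^{o(k)}$ headers. Name them by binary words of a common length $d-1=o(k)$.

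Fix a header. It determines the law of $(X,Y)$, and hence $A$, $B$ and $I$. In any block with this header, the ordered list of $y$-parts has probability
$$\prod_j(c_j/c)^{c_j}=2^{-cH(Y)}=2^{-(B+I)}$$
under $c$ independent copies of $Y$. So at most $2^{B+I}$ words $y$ occur with this header.

If $y$ is also given, the cuts reveal the $y$-part of each phrase. Each of the $c_j$ phrases with the $j$th $y$-part then has $c_j$ candidates. So at most $\prod_jc_j^{c_j}=2^A$ words $x$ remain.

Let $v$ be the header followed by the index of $y$ in $\lceil B+I\rceil$ bits. Let $u$ be the header followed by the index of $x$ in $\lceil A\rceil$ bits. The header fixes both lengths, so both ranges are prefix-free. ∎

### Time sharing

In Lemma 2 the $y$-encoder pays for $I$. In the mirror-image code the $x$-encoder does. Let $\tau$ be a multiple of $k$. *Charge* each segment to one encoder, and use there the code in which that encoder pays.

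Each encoder stores its input until it has $k$ pairs, emits its codeword, and clears its memory. This takes fewer than $a^k$ states. If $I_x[n]$ and $I_y[n]$ are the parts of $I[n]$ charged to the two encoders, then
$$L_x(n)\le A[n]+I_x[n]+nd/k,\qquad L_y(n)\le B[n]+I_y[n]+nd/k.\tag{5}$$
One segment contributes at most $w=\tau\log k$ to $I[n]$.

Requirements 1–3 hold even if the encoders start out of step. The initial states tell us when codewords are emitted, and prefix-freeness lets us separate them. Cut an interval of length $\ell$ at segment boundaries into at most $\ell/\tau+2$ pieces. In a piece charged to the $y$-encoder, we recover $y$ except within $k$ of the ends, and then $x$ except within $2k$ of the ends. The other pieces are symmetric. At most
$$4k(\ell/\tau+2)\le\epsilon\ell$$
positions are lost, provided $\tau\ge8k/\epsilon$ and $\ell\ge16k/\epsilon$.

The same count gives requirements 2 and 3, since each codeword determines its encoder's source block once the other source is known. So every charging yields a $(q,\epsilon,\tau)$-system with $q=\max(a^k,\lceil16k/\epsilon\rceil)$, independently of $\tau$.

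### Proof of Theorem 1(a)

It remains to show $\mathcal R_{\rm LZ}\subseteq\mathcal R_{\rm each}$. Let $(R_x,R_y)\in\mathcal R_{\rm LZ}$, and put $R_x'=R_x+\epsilon/2$ and $R_y'=R_y+\epsilon/2$. For all large $k$ we have $d\le\epsilon k/8$ and, for all large $n$,
$$A[n]\le nR_x',\qquad B[n]\le nR_y',\qquad C[n]\le n(R_x'+R_y').$$

Given such an $n$, charge successive segments to the $x$-encoder, stopping if $A[n]+I_x[n]$ exceeds $nR_x'$. Charge any remaining segments to the $y$-encoder. Then $A[n]+I_x[n]\le nR_x'+w$. Moreover, either $I_y[n]=0$ or
$$B[n]+I_y[n]=C[n]-A[n]-I_x[n]\le nR_y'.$$
By (5), requirement (1) holds for large $n$, with $n\epsilon/4$ bits to spare for each encoder. ∎

### Proof of Theorem 1(b)

Keep the same charging. By symmetry, consider a block $(x,y)$ charged to the $y$-encoder.

The $y$-encoder sends a shortest word among the $v(x',y)$, $x'\in\mathcal X^k$. This word depends only on $y$, determines $y$, and is no longer than $v(x,y)$.

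For the $x$-encoder, prescribe the message length $r+g$, where $r=|u(x,y)|$ and $g=\lceil\epsilon k/8\rceil$. Give the words of $\mathcal X^k$ independent uniform labels of that length, known to the decoder. The $x$-encoder sends the label of $x$.

The decoder recovers $y$. It then looks for the received label among the words $x'$ with $|u(x',y)|=r$. These include $x$, and there are at most $2^r$ of them because $u(\cdot,y)$ is injective. A wrong one has the received label with probability at most
$$2^r\,2^{-(r+g)}\le2^{-\epsilon k/8}.$$
For large $k$, the extra $g$ bits per block fit within the spare $n\epsilon/4$. ∎

## 5. One system for all lengths

### Proof of Theorem 2(a)

*Necessity.* Fix $\epsilon\le1/2$, its $q$, a block length $k$, and one system with $\tau\ge k^2$ that satisfies (1) for all large $n$. Up to an additive constant, it satisfies (1) for all $n\ge0$. For $m\le n$,
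$$F(m,n)=C[m]+(B[n]-B[m]).\tag{6}$$
Sum Lemma 1 as in Section 3, using the bound on $C$ for blocks ending by time $m$ and the bound on $B$ for the rest. This gives
$$F(m,n)\le(1+\epsilon)\bigl(L_x(m)+L_y(n)\bigr)+n\bigl(\delta+\epsilon+o(1)\bigr),$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $m,n$. The case $m\ge n$ is symmetric. Insert (1), and let $m+n\to\infty$, then $k\to\infty$, then $\epsilon\to0$. This proves (2).

*Sufficiency.* Assume (2), and define $R_x',R_y'$ as before. For large $k$ we have $d\le\epsilon k/8$, and there is an $M\ge0$ with
$$F(m,n)\le mR_x'+nR_y'+M\qquad\text{for all }m,n\ge0.$$
Put
$$f_x(t)=\inf_{m\ge t}\bigl(mR_x'+M-A[m]\bigr),\qquad f_y(t)=\inf_{n\ge t}\bigl(nR_y'+M-B[n]\bigr).$$
These functions are nondecreasing. The bound on $F$ shows that they are nonnegative and that $f_x(t)+f_y(t)\ge I[t]$.

So at each segment boundary $t$, either $I_x[t]\le f_x(t)$ or $I_y[t]\le f_y(t)$. Charge the next segment to an encoder whose inequality holds. By monotonicity, $I_x[n]\le f_x(n)+w$ for every $n$. Hence
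$$A[n]+I_x[n]\le nR_x'+M+w,$$
and likewise for $y$. By (5), this one system satisfies (1) for all large $n$. ∎

The proof of Theorem 1(b) applies to this charging too, so separate encoders again suffice.

### Proof of Theorem 2(b)

Let $(R_x,R_y)\in\mathcal R_{\rm LZ}$, fix $\epsilon>0$, and take $k$ large. Uniformly for $m\le n$,
$$C[m]\le m(R_x'+R_y')+O(1),\qquad B[n]-B[m]\le(n-m)R_y'+o(n).$$
The second bound uses the convergence of $B[n]/n$. By (6), $F(m,n)\le mR_x'+nR_y'+o(n)$. The case $m\ge n$ is symmetric, so (2) holds. The reverse inclusion was proved in Section 3. ∎

### Proof of Theorem 2(c)

Choose a binary sequence $\mathbf z$ in which, for every $k$, each word of length $k$ has frequency $2^{-k}$ among the consecutive $k$-blocks. Almost every coin-tossing sequence has this property. With $N$ ranging over $4!,5!,6!,\dots$, put
$$(x_t,y_t)=\begin{cases}(z_t,0)&\text{if }N<t\le2N\text{ for some }N,\\(0,z_t)&\text{if }2N<t\le4N\text{ for some }N,\\(z_t,z_t)&\text{otherwise.}\end{cases}$$

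Blocks that meet two different cases have density zero and may be ignored. Every other block is parsed exactly like the underlying block $z$, so $C$ depends only on $z$. By (4), $cH(\Lambda)\le\epsilon k+\kappa c$ for every $\epsilon$, so $cH(\Lambda)=o(k)$. A string of zeros reveals only its length, so (3) gives:

| Block | $A$ | $B$ |
|---|---|---|
| $(z,0)$ | $C-o(k)$ | $0$ |
| $(0,z)$ | $0$ | $C-o(k)$ |
| $(z,z)$ | $0$ | $0$ |

In each case $C\le c\,\mathbb E\Lambda+cH(\Lambda)\le k+o(k)$. Each of the first two cases occupies a set of upper density $1/2$. Therefore
$$\rho(\mathbf x|\mathbf y)\le\tfrac12,\qquad\rho(\mathbf y|\mathbf x)\le\tfrac12,\qquad\rho(\mathbf x,\mathbf y)\le1,$$
and $(0.6,0.6)$ is an interior point of $\mathcal R_{\rm LZ}$.

On the other hand, $z\mapsto v(z,z)$ is a prefix code on $\{0,1\}^k$ with lengths at most $C+d$. So the average of $C$ over all $z$ is at least $k-d$. By (6), the table and the choice of $\mathbf z$,
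$$\liminf_{N\to\infty}F(2N,4N)/N\ge4-o(1)\qquad(k\to\infty).$$
Condition (2) therefore forces $2R_x+4R_y\ge4$, which $(0.6,0.6)$ violates. ∎

In words, the $x$-encoder's output up to time $2N$ and the $y$-encoder's output up to time $4N$ must together describe $4N$ incompressible bits. Merhav's three inequalities do not compare the encoders at different times.

This also locates the gap in [1, Appendix B]. That argument shows that admissible block rates have averages in the region. The printed statement needs every point of the region to arise from a single choice of block rates, valid for all large $n$.

### Remark: removing the slack

If $R_x,R_y>0$, membership in $\mathcal R_{\rm each}$ and in $\mathcal R_{\rm one}$ is unchanged when "$+\epsilon$" is deleted from (1).

To see this, fix an integer $J\ge8/\epsilon$ and take $\tau$ to be a multiple of $Jk$. Let each encoder store $J$ blocks at a time and omit the longest of their $J$ codewords, marking it with one flag bit per block. Its output falls from $L$ to at most $(1-1/J)L+n/k$. This is below $nR_x$ or $nR_y$, respectively, if the construction was run with small enough slack and large enough $k$.

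An omitted codeword spoils at most $2k$ positions. So an interval of length $\ell$ loses at most $4\ell/J+O(Jk)(\ell/\tau+2)$ positions. This is at most $\epsilon\ell$ once $\tau$ and $\ell$ are large.

## References

1. N. Merhav, "Universal Slepian-Wolf coding for individual sequences," arXiv:2403.07409 (2024). Journal version: *IEEE Trans. Inf. Theory* 71 (2025), 783–796.
2. D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory* 19 (1973), 471–480.
3. T. M. Cover, "A proof of the data compression theorem of Slepian and Wolf for ergodic sources," *IEEE Trans. Inf. Theory* 21 (1975), 226–228.
4. J. Ziv and A. Lempel, "Compression of individual sequences via variable-rate coding," *IEEE Trans. Inf. Theory* 24 (1978), 530–536.
5. J. Ziv, "Fixed-rate encoding of individual sequences with side information," *IEEE Trans. Inf. Theory* 30, no. 2 (1984).
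6. J. Ziv, "Universal decoding for finite-state channels," *IEEE Trans. Inf. Theory* 31 (1985), 453–460.
7. N. Merhav, "Universal detection of messages via finite-state channels," *IEEE Trans. Inf. Theory* 46 (2000), 2242–2246.
8. T. Uyematsu and S. Kuzuoka, "Conditional Lempel-Ziv complexity and its application to source coding theorem with side information," *IEICE Trans. Fundamentals* E86-A (2003), 2615–2617.
9. G. Dueck and L. Wolters, "The Slepian-Wolf theorem for individual sequences," *Problems of Control and Information Theory* 14 (1985).
10. B. Bauwens and M. Zimand, "Universal almost optimal compression and Slepian-Wolf coding in probabilistic polynomial time," *J. ACM* 70, no. 2 (2023); arXiv:1911.04268.
11. N. Merhav, "Successive refinement for lossy compression of individual sequences," arXiv:2502.16869 (2025).
12. N. Merhav, "Lempel-Ziv complexity, empirical entropies, and chain rules," arXiv:2506.12772 (2025).
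13. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
14. G. Seroussi, "On universal types," *IEEE Trans. Inf. Theory* 52 (2006), 171–189.
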